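# A short proof of the Harish-Chandra principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irreducible tempered representation of a real reductive group either is admissible and isolated in the tempered dual, modulo the centre, or embeds in a representation induced from an irreducible tempered representation of a proper Levi subgroup. The two cases exclude each other. Bradd, Higson and Yuncken proved this using the $C^*$-algebra of a groupoid over the Satake compactification. We give a proof by a direct estimate on $L^2(G)$. It rests on the decompositions $G=KAN=KAK$ and the amenability of $AN$.

## 1. Introduction

Let $G=KAN$ be a real reductive group in the sense of [Kn2, §VII.2]. It need not be connected or linear. Let $\Sigma$ be the set of simple restricted roots. For $I\subseteq\Sigma$ let $P_I=M_IA_IN_I$ be the standard parabolic subgroup, with Levi factor $L_I=M_IA_I$. Thus $P_\emptyset$ is minimal, and $P_\Sigma=G={}^\circ G\times A_\Sigma$, where ${}^\circ G$ has compact centre and $A_\Sigma$ is a central vector group.

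All group representations are unitary. A representation is *tempered* if it is weakly contained in the regular representation. The *tempered dual* is the spectrum of $C_r^*(G)$. This is the setting of [BHY2]; for the agreement with Harish-Chandra's growth condition see [CHH]. A representation is *admissible* if each irreducible representation of $K$ has finite multiplicity in it.

**Theorem.** *Let $\pi$ be an irreducible tempered representation of $G$. Exactly one of the following holds.*

**(i)** *$\pi=\pi_0\otimes\chi$, where $\chi$ is a unitary character of $A_\Sigma$, the representation $\pi_0$ of ${}^\circ G$ is admissible, and $\{\pi_0\}$ is open and closed in the tempered dual of ${}^\circ G$.*

**(ii)** *$\pi$ embeds in $\operatorname{Ind}_{P_I}^G\sigma$ for some $I\subsetneq\Sigma$ and some irreducible tempered representation $\sigma$ of $L_I$.*

*In case (i), $\pi_0$ is square-integrable.*

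### Previous proofs

The principle is due to Harish-Chandra. Explicit statements were given by Trombi [Tr] and Langlands [La]. The textbook proofs ([Kn1, Ch. VIII], [Wa, Ch. 5]) rest on Harish-Chandra's admissibility theorem and on the asymptotics of matrix coefficients. They give square-integrability in (i), and isolation in the tempered dual needs further work. Asymptotic methods also give versions for real spherical spaces [KKS, DKKS].

The statement above is the main theorem of Bradd, Higson and Yuncken [BHY2, §6.1]. Theirs is the simplest earlier proof of it that I know. It avoids asymptotic expansions, and it proves admissibility instead of assuming it. They define a compact ideal and a cuspidal ideal in $C_r^*(G)$ and show that the two coincide. For this they construct:

- a groupoid over the Satake compactification, using Oshima's manifold [BHY1];
- extensions of homogeneous vector bundles over the boundary, and the associated Fell bundles;
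- morphisms from $C_r^*(G)$ to the resulting $C^*$-algebras;
- an exact sequence of these algebras, using amenability of groupoids.

They determine the spectrum of the compact ideal using a spectral radius formula from [CHH].

### What is new

The new contribution is the proof. I keep the two ideals of [BHY2], but use none of the four constructions above, and no lemma from [BHY1] or [BHY2].

The main step, in §4, shows that the cuspidal ideal lies in the compact ideal. Write $x\in G$ as $ks$, with $k\in K$ and $s\in AN$. The argument has three parts.

1. Because $AN$ is amenable, an element of $C_r^*(G)$ that vanishes on $L^2(G/N_I)$ is a limit of sums of multiples of the difference operators $\xi(ks)\mapsto \xi(kn^{-1}s)-\xi(ks)$, with $n\in N_I$.
2. Where $\operatorname{Ad}(x)$ strongly expands $\mathfrak n_I$, the points $kn^{-1}s$ and $ks$ are close. After smoothing, the difference operators are therefore small there.
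3. Finitely many right translates of these regions cover all of $G$ outside a compact set.

The rest of the proof is also shortened. A finite-dimensionality argument replaces the spectral radius formula. The two cases exclude each other because a $C^*$-algebra of the form $C_0(\mathbb R^d,D)$, with $d\geq1$, has no nonzero projections.

Three ingredients are borrowed, and are proved here in full. Lemma 1 is the compact picture of induction, a concrete form of the Hilbert module description in [Cl, CCH]. The proof of Lemma 2(a) follows [BHY2, §3]. Lemma 4 is a version of the wavefront lemma of Eskin and McMullen [EM].

## 2. Preliminaries

**Reduction to compact centre.** By Schur's lemma $\pi=\pi_0\otimes\chi$, and $\pi_0$ is tempered. The groups $P_I$ and $L_I$ also have $A_\Sigma$ as a direct factor. The irreducible tempered representations of $L_I$ split in the same way, and $\operatorname{Ind}(\sigma_0\otimes\chi)=(\operatorname{Ind}\sigma_0)\otimes\chi$. So each of (i) and (ii) holds for $\pi$ if and only if it holds for $\pi_0$.

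*Until the theorem is proved, we assume $A_\Sigma=\{1\}$.* Then $\Sigma$ is a basis of $\mathfrak a^*$.

**Structure theory.** We use the following facts from [Kn2, Chs. VII–VIII].

- The group $G$ is unimodular, $S=AN$ is solvable, and multiplication $K\times S\to G$ is a diffeomorphism. Also $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak a\oplus\mathfrak k$, where $\bar{\mathfrak n}$ is the sum of the negative root spaces.
- $G=K\exp(\mathfrak a^+)K$, where $\mathfrak a^+=\{H\in\mathfrak a:\alpha(H)\ge0\text{ for all }\alpha\in\Sigma\}$.
- There is an $\operatorname{Ad}(K)$-invariant inner product on $\mathfrak g$ for which the weight spaces of $\mathfrak a$ are orthogonal. We write $|\cdot|$ for its norm.
- $P_I=L_I\ltimes N_I$ contains $S$. We have $N_I=\exp\mathfrak n_I$, where $\mathfrak n_I$ is the sum of the root spaces for the positive roots outside the span of $I$. Finally $L_I=M_I\times A_I$, with $A_I\cong\mathbb R^{|\Sigma\setminus I|}$.

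**Functional analysis.** Let $\mathcal K$ be the algebra of compact operators on $L^2(K)$, where $K$ has volume one. Besides induction in stages and the basic theory of $C^*$-algebras and their spectra [Di, Chs. 1–4], we use three standard facts.

- **(F1)** Solvable locally compact groups are amenable. Every representation of an amenable group is weakly contained in the regular representation [BHV, App. G].
- **(F2)** Every irreducible representation of a $C^*$-subalgebra of a $C^*$-algebra $D$ is contained in the restriction of an irreducible representation of $D$ [Di, 2.10.2].
- **(F3)** The irreducible representations of $\mathcal K\otimes D$ are, up to equivalence, the $\mathrm{id}\otimes\sigma$ with $\sigma$ irreducible. For every representation $\tau$ of $D$, we have $\ker(\mathrm{id}\otimes\tau)=\mathcal K\otimes\ker\tau$. Both statements follow by using matrix units in $\mathcal K$.

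**Notation.** Let $\lambda$ and $\rho$ be the left and right regular representations of $G$. We regard $\mathcal C=C_r^*(G)$ as the norm closure of $\lambda(C_c(G))$ in the bounded operators on $L^2(G)$. For $p\in C(K)$ put
$$(\rho(p)\xi)(x)=\int_Kp(k)\,\xi(xk)\,dk .$$
These operators commute with $\mathcal C$. Hence
$$J_{\rm cpt}=\{b\in\mathcal C:\ b\rho(p)\text{ is compact for every }p\in C(K)\}$$
is a closed two-sided ideal, the *compact ideal*. We write $\mathbf 1_E$ both for the indicator function of $E\subseteq G$ and for multiplication by it.

## 3. Induced representations

**Lemma 1.** *Let $Q$ be $S$ or one of the $P_I$. There is a $*$-homomorphism $\Phi_Q:C^*(G)\to\mathcal K\otimes C^*(Q)$ such that, for every representation $\tau$ of $Q$,*
$$(\mathrm{id}\otimes\tau)\circ\Phi_Q\ \cong\ \operatorname{Ind}_Q^G\tau\ \oplus\ 0 .$$

*Proof.* Since $G=KQ$, Haar measure on $G$ is the image of $dk\,d_rq$, where $d_rq$ is a right Haar measure on $Q$ [Kn2, Thm. 8.32]. We form $C^*(Q)$ using the left Haar measure $d_r(q^{-1})$. Put $\delta(q)=|\det\operatorname{Ad}(q)|_{\mathfrak q}|$.

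The induced representation acts by left translation on functions $\xi:G\to\mathcal H_\tau$ satisfying $\xi(gq)=\delta(q)^{-1/2}\tau(q)^{-1}\xi(g)$. Restriction to $K$ identifies its Hilbert space with the range of the orthogonal projection
$$(\Pi\xi)(l)=\int_{K\cap Q}\tau(m)\,\xi(lm)\,dm$$
on $L^2(K)\otimes\mathcal H_\tau$, where $dm$ has mass one. For $f\in C_c(G)$ and $k,l\in K$, define $f_{k,l}\in C_c(Q)$ by $f_{k,l}(q)=\delta(q)^{1/2}f(kql^{-1})$. Substituting $y=lq^{-1}$ gives
$$\big((\operatorname{Ind}\tau)(f)\xi\big)(k)=\int_Gf(ky^{-1})\,\xi(y)\,dy=\int_K\tau(f_{k,l})\,\xi(l)\,dl .$$

The kernel $(k,l)\mapsto f_{k,l}$ is continuous from $K\times K$ to $C^*(Q)$. It is therefore a uniform limit of finite sums of kernels $\phi(k)\psi(l)c$, and so defines an element $\Phi_Q(f)\in\mathcal K\otimes C^*(Q)$.

For $m\in K\cap Q$ we have $\tau(f_{k,lm})=\tau(f_{k,l})\tau(m)$. So $(\mathrm{id}\otimes\tau)\Phi_Q(f)$ is unchanged by right multiplication by $\Pi$, and hence equals $(\operatorname{Ind}\tau)(f)\oplus0$. Taking $\tau$ faithful on $C^*(Q)$ shows that $\Phi_Q$ is a $*$-homomorphism and extends to $C^*(G)$. ∎

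Identify $L^2(G)$ with $L^2(K)\otimes L^2(S,d_rs)$ through $x=ks$. The regular representation of $S$ is $(\lambda_S(t)\eta)(s)=\delta(t)^{-1/2}\eta(t^{-1}s)$, and our identification is the usual equivalence $\lambda\cong\operatorname{Ind}_S^G\lambda_S$. Thus
$$\lambda=(\mathrm{id}\otimes\lambda_S)\circ\Phi_S. \tag{1}$$
By (F1), $\lambda_S$ is faithful on $C^*(S)$. So $\ker\Phi_S=\ker\lambda$, and we may regard $\Phi_S$ as defined on $\mathcal C$. In particular, every representation induced from $S$ is tempered.

Let $\lambda_I$ be the representation of $G$ on $L^2(G/N_I)$. By induction in stages,
$$\lambda_I\cong\operatorname{Ind}_S^G\lambda_{S/N_I}\cong\operatorname{Ind}_{P_I}^G\lambda_{L_I}, \tag{2}$$
where $\lambda_{S/N_I}$ and $\lambda_{L_I}$ are the regular representations of the groups $S/N_I$ and $L_I$. So $\lambda_I$ is tempered. Put
$$J_I=\ker\lambda_I\subseteq\mathcal C,\qquad J_{\rm cusp}=\bigcap_{I\subsetneq\Sigma}J_I .$$
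The latter is the *cuspidal ideal*. If $\Sigma$ is empty, it is all of $\mathcal C$.

**Lemma 2.** *Let $I\subsetneq\Sigma$.*

**(a)** *An irreducible representation $\pi$ of $\mathcal C$ vanishes on $J_I$ if and only if it embeds in $\operatorname{Ind}_{P_I}^G\sigma$ for some irreducible tempered representation $\sigma$ of $L_I$.*

**(b)** *Every projection in $\mathcal C$ belongs to $J_I$.*

*Proof.* By Lemma 1 and (2), the map $(\mathrm{id}\otimes\lambda_{L_I})\circ\Phi_{P_I}$ induces an embedding
$$\mathcal C/J_I\hookrightarrow\mathcal K\otimes C_r^*(L_I).$$
For tempered $\sigma$, the representation $\mathrm{id}\otimes\sigma$ restricts along this embedding to $\operatorname{Ind}_{P_I}^G\sigma\oplus0$. This gives the "if" part of (a). The "only if" part follows from (F2) and (F3).

For (b), Fourier transform on $A_I$ gives
$$\mathcal K\otimes C_r^*(L_I)\cong C_0\big(\mathbb R^d,\ \mathcal K\otimes C_r^*(M_I)\big),\qquad d=|\Sigma\setminus I|\ge1 .$$
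The pointwise norm of a projection in this algebra is a continuous function $\mathbb R^d\to\{0,1\}$ that vanishes at infinity. So the projection is zero. ∎

For $n\in N$ put $U_n=1\otimes\lambda_S(n)$. Since $\delta(n)=1$, this means
$$(U_n\xi)(ks)=\xi(kn^{-1}s).$$

**Lemma 3.** *Every $b\in J_I$ is a norm limit of finite sums of operators*
$$(F\otimes\lambda_S(\beta))\,(U_n-1),\qquad F\in\mathcal K,\quad\beta\in C_c(S),\quad n\in N_I .$$

*Proof.* Regard elements of $S$ as multipliers of $C^*(S)$. Let $D\subseteq C^*(S)$ be the closed span of the products $\beta\cdot(n-1)$, with $\beta\in C_c(S)$ and $n\in N_I$. It is a left ideal. For $t\in S$ we have
$$\beta\cdot(n-1)\cdot t=(\beta\cdot t)\cdot(t^{-1}nt-1),$$
and $N_I$ is normal in $S$. So $D$ is also a right ideal.

Choose a nondegenerate representation of $C^*(S)$ with kernel $D$. It is trivial on $N_I$, so by (F1) it is weakly contained in $\lambda_{S/N_I}$. Thus $\ker\lambda_{S/N_I}\subseteq D$.

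If $b\in J_I$, then $(\mathrm{id}\otimes\lambda_{S/N_I})\Phi_S(b)=0$ by (2). Hence $\Phi_S(b)\in\mathcal K\otimes D$ by (F3). Now apply (1). ∎

## 4. The main estimate

For $r>0$ put $V_r=\exp\{X\in\mathfrak g:|X|<r\}$. This set is invariant under inversion and under conjugation by $K$.

**Lemma 4.** *For every $\varepsilon>0$ there is $r>0$ such that $xV_r\subseteq V_\varepsilon\,x\,(V_\varepsilon\cap K)$ for all $x\in G$.*

*Proof.* By the inverse function theorem, there is $r>0$ such that every element of $V_r$ has the form $\exp Y\exp Z$, with $Y\in\bar{\mathfrak n}\oplus\mathfrak a$, $Z\in\mathfrak k$ and $|Y|,|Z|<\varepsilon$.

Let $u\in V_r$ and $x=k\exp(H)\,l$, with $k,l\in K$ and $H\in\mathfrak a^+$. Write $lul^{-1}=\exp Y\exp Z$ as above. Then
$$xu=\exp\big(\operatorname{Ad}(k\exp H)Y\big)\ x\ \exp\big(\operatorname{Ad}(l^{-1})Z\big).$$
This suffices, because $\operatorname{Ad}(\exp H)$ does not increase norms on $\bar{\mathfrak n}\oplus\mathfrak a$. ∎

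For $R>0$ define the closed, left $K$-invariant set
$$E_I(R)=\{x\in G:\ |\operatorname{Ad}(x)X|\ge R\,|X|\ \text{ for all }X\in\mathfrak n_I\}.$$

**Lemma 5.** *If $b\in J_I$ and $p\in C(K)$, then $\|\mathbf 1_{E_I(R)}\,b\rho(p)\|\to0$ as $R\to\infty$.*

*Proof.* Write $E(R)=E_I(R)$. Call a bounded operator $Z$ on $L^2(G)$ *small* if $\|\mathbf 1_{E(R)}Z\|\to0$ as $R\to\infty$. The small operators form a norm-closed linear space. Fix $f\in C_c(G)$ and put $T=\lambda(f)\rho(p)$.

*Step 1: $(U_n-1)T$ is small for every $n=\exp X\in N_I$.*

For $\xi\in L^2(G)$, $x,v\in G$ and $w\in K$, we have
$$(T\xi)(vxw)=\int_G\int_K f(vg)\,p(w^{-1}l)\,\xi(g^{-1}xl)\,dl\,dg. \tag{3}$$
Let $C$ be the compact set $\overline{V_1}\cdot\operatorname{supp}f$, and let $\eta>0$. By uniform continuity there is $\varepsilon\in(0,1)$ such that
$$|f(vg)\,p(w^{-1}l)-f(g)\,p(l)|\le\eta\,\mathbf 1_C(g) \tag{4}$$
for all $v\in V_\varepsilon$, $w\in V_\varepsilon\cap K$, $g\in G$ and $l\in K$. Take $r$ from Lemma 4, and let $R>|X|/r$.

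Suppose $x=ks\in E(R)$. Then $\operatorname{Ad}(s)$ maps $\mathfrak n_I$ onto itself and expands it by a factor of at least $R$. So $|\operatorname{Ad}(s)^{-1}X|\le|X|/R<r$, and
$$kn^{-1}s=x\exp\big(-\operatorname{Ad}(s)^{-1}X\big)\in xV_r .$$
By Lemma 4, $kn^{-1}s=vxw$ for some $v\in V_\varepsilon$ and $w\in V_\varepsilon\cap K$. Now (3) and (4) give the pointwise bound
$$\big|((U_n-1)T\xi)(x)\big|\le\eta\int_C\int_K|\xi(g^{-1}xl)|\,dl\,dg\qquad(x\in E(R)).$$
By Minkowski's inequality, the right side has $L^2$-norm at most $\eta\operatorname{vol}(C)\|\xi\|$. Since $C$ does not depend on $\eta$, this proves Step 1.

*Step 2: if $Z$ is small, then so is $BZ$, where $B=F\otimes\lambda_S(\beta)$ with $F\in\mathcal K$ and $\beta\in C_c(S)$.*

Choose $c>0$ with $\|\operatorname{Ad}(t)\|\le c$ for all $t\in\operatorname{supp}\beta$. For such $t$, if $s\in S\cap E(R)$ then $t^{-1}s\in E(R/c)$. The sets $E(R)$ impose no condition on the $K$-coordinate. Hence
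$$\mathbf 1_{E(R)}B=\mathbf 1_{E(R)}\,B\,\mathbf 1_{E(R/c)},$$
which proves Step 2.

By Lemma 3 and the two steps, $b\lambda(f)\rho(p)$ is small. As $f$ runs through an approximate identity, $b\lambda(f)\to b$ in norm. So $b\rho(p)$ is small. ∎

**Proposition 6.** $J_{\rm cusp}\subseteq J_{\rm cpt}$.

*Proof.* Let $W=\{w\in K:\|\operatorname{Ad}(w)-1\|<\tfrac12\}$. Choose $k_1,\dots,k_m\in K$ with $K=\bigcup_jWk_j$.

Let $\alpha\in\Sigma$ and $I=\Sigma\setminus\{\alpha\}$. If $X\in\mathfrak n_I$ and $w\in W$, the orthogonal projection of $\operatorname{Ad}(w)X$ to $\mathfrak n_I$ has norm at least $|X|/2$. For $H\in\mathfrak a^+$, the map $\operatorname{Ad}(\exp H)$ commutes with this projection and expands $\mathfrak n_I$ by a factor of at least $e^{\alpha(H)}$. Therefore
$$K\exp(H)\,W\subseteq E_I(R)\qquad\text{whenever } e^{\alpha(H)}\ge2R .$$
Since $G=K\exp(\mathfrak a^+)K$, the sets $E_I(R)k_j$, with $I\subsetneq\Sigma$ and $1\le j\le m$, cover the complement of the compact set
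$$\Omega_R=K\exp\{H\in\mathfrak a^+:\ e^{\alpha(H)}\le2R\text{ for all }\alpha\in\Sigma\}\,K .$$

Let $b\in J_{\rm cusp}$ and $p\in C(K)$. The unitary $\rho(k_j)$ commutes with $b$. It satisfies $\rho(k_j)\mathbf 1_{Ek_j}=\mathbf 1_E\rho(k_j)$ and $\rho(k_j)\rho(p)=\rho(p_j)$, where $p_j(k)=p(k_j^{-1}k)$. Hence
$$\|(1-\mathbf 1_{\Omega_R})\,b\rho(p)\|\le\sum_{I,j}\|\mathbf 1_{E_I(R)k_j}\,b\rho(p)\|=\sum_{I,j}\|\mathbf 1_{E_I(R)}\,b\rho(p_j)\| .$$
The $k_j$ do not depend on $R$, so this tends to $0$ as $R\to\infty$ by Lemma 5.

Finally, for $f\in C_c(G)$ the operator $\mathbf 1_{\Omega_R}\lambda(f)$ has the square-integrable kernel $\mathbf 1_{\Omega_R}(x)f(xy^{-1})$. By density, $\mathbf 1_{\Omega_R}b$ is compact. So $b\rho(p)$ is a norm limit of compact operators. ∎

## 5. Proof of the theorem

We shall use the following observation twice. *If a tempered representation $\pi$ is admissible, then $\pi(\mathcal C)$ consists of compact operators.* Indeed, $\pi(f)$ has finite rank when $f$ is left $K$-finite, and such $f$ are dense in $L^1(G)$.

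**Proposition 7.** *Let $\pi$ be an irreducible representation of $\mathcal C$ with $\pi(J_{\rm cpt})\ne0$. Then $\pi$ is admissible and square-integrable, and $\{\pi\}$ is open and closed in the tempered dual.*

*Proof.* Choose $b\ge0$ in $J_{\rm cpt}$ with $\|\pi(b)\|>1$. By functional calculus, $a=\max(b-1,0)$ and $a'=\min(b,1)$ lie in $J_{\rm cpt}$. They satisfy $a'a=a$ and $\pi(a)\neq0$.

Let $\mu$ be an irreducible representation of $K$, and put $p=(\dim\mu)\,\overline{\operatorname{tr}\mu}\in C(K)$. In any representation of $K$, the function $p$ acts as the projection onto the $\mu$-isotypic subspace. In particular $\lambda(p)$ is a projection, and it is a multiplier of $\mathcal C$. We claim that
$$\dim\ a\,\mathcal C\,\lambda(p)<\infty. \tag{5}$$

For $f\in C_c(G)$ put $\zeta_f=a(f*p)\in L^2(G)$, where $f*p=\rho(\bar p)f$. Each $\zeta_f$ is fixed by the compact operator $a'\rho(\bar p)$. So the vectors $\zeta_f$ form a finite-dimensional space. Since $a$ commutes with right convolutions,
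$$a\lambda(f)\lambda(p)\,\xi=\zeta_f*\xi\qquad(\xi\in C_c(G)).$$
Thus the operators $a\lambda(f)\lambda(p)$ also form a finite-dimensional space. This space is dense in $a\,\mathcal C\,\lambda(p)$, which proves (5).

*Admissibility.* Choose $v\in\mathcal H_\pi$ with $\pi(a)v\ne0$. By irreducibility, $\pi(p)\pi(\mathcal C)\pi(a)v$ is dense in $\pi(p)\mathcal H_\pi$. It is finite-dimensional, by taking adjoints in (5). Since $\mu$ was arbitrary, $\pi$ is admissible.

*The point $\pi$ is closed.* By the observation above, $\pi(\mathcal C)$ is an irreducible $C^*$-algebra of compact operators. So it is the algebra of all compact operators on $\mathcal H_\pi$, which has a unique irreducible representation. Hence $\pi$ is the only irreducible representation of $\mathcal C$ that vanishes on $\ker\pi$.

*The point $\pi$ is open.* Choose $\mu$ with $\pi(p)\pi(a)\ne0$, and put $c=a\lambda(p)a\in\mathcal C$. Then $c\ge0$ and $\pi(c)\ne0$. By (5), $c\,\mathcal Cc$ is a finite-dimensional $C^*$-algebra. It contains $c^3$, so $\pi$ does not vanish on it. It therefore has a minimal projection $q$ with $\pi(q)\ne0$.

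Since $q\,\mathcal Cq\subseteq c\,\mathcal Cc$, minimality gives $q\,\mathcal Cq=\mathbb Cq$. Define a state $\varphi$ on $\mathcal C$ by $qyq=\varphi(y)q$. In any representation $\tau$ of $\mathcal C$, a unit vector in the range of $\tau(q)$ has vector state $\varphi$. This applies to $\pi$, so by uniqueness of the GNS construction every such vector generates a copy of $\pi$. Hence $\{\pi\}$ is the set of irreducible $\tau$ with $\tau(q)\ne0$, which is open.

*Square-integrability.* Taking $\tau=\lambda$ in the last paragraph shows that $\pi$ embeds in $L^2(G)$. ∎

**Proof of the Theorem.** Suppose that (ii) fails. By Lemma 2(a), $\pi(J_I)\ne0$ for every $I\subsetneq\Sigma$. By irreducibility, each $\pi(J_I)\mathcal H_\pi$ spans a dense subspace of $\mathcal H_\pi$. So $\pi$ is nonzero on the product of these finitely many ideals, which lies in $J_{\rm cusp}$. Propositions 6 and 7 now give (i) and square-integrability.

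Conversely, suppose that (i) holds. The open set $\{\pi\}$ is the spectrum of a nonzero closed ideal $D\subseteq\mathcal C$. As the only irreducible representation of $D$, $\pi$ is faithful on $D$. By admissibility, $\pi(D)$ is a nonzero $C^*$-algebra of compact operators, so it contains a nonzero projection. Thus $D$ contains a projection $q$ with $\pi(q)\ne0$. By Lemma 2(b), $q\in J_I$ for every $I\subsetneq\Sigma$. By Lemma 2(a), (ii) fails. ∎

## 6. Consequences

The other main statements of [BHY2, §6] follow at once.

**Equality of the two ideals.** If $G$ has compact centre, then $J_{\rm cpt}=J_{\rm cusp}$. One inclusion is Proposition 6. For the other, suppose $J_{\rm cpt}\not\subseteq J_I$ for some $I\subsetneq\Sigma$. Then some irreducible representation vanishes on $J_I$ but not on $J_{\rm cpt}$. By Lemma 2(a) and Proposition 7 it satisfies both (i) and (ii), which is impossible.

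For general $G$, the compact-modulo-centre ideal and the cuspidal ideal of [BHY2] are the corresponding ideals for ${}^\circ G$, tensored with $C^*(A_\Sigma)$. So they are equal too.

**Induction from the discrete series.** For general $G$, every irreducible tempered representation embeds in some $\operatorname{Ind}_{P_I}^G(\sigma\otimes\chi)$, where $\chi$ is a unitary character of $A_I$ and $\sigma$ is an admissible, square-integrable representation that is an open and closed point of the tempered dual of $M_I$. This follows from the Theorem by induction on $|\Sigma|$ and induction in stages, since $L_I$ is reductive with simple roots $I$ and ${}^\circ L_I=M_I$.

**Admissibility.** The restriction of this induced representation to $K$ is $\operatorname{Ind}_{K\cap M_I}^K(\sigma|_{K\cap M_I})$. By Frobenius reciprocity it has finite multiplicities. So every irreducible tempered representation of $G$ is admissible.
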